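\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\def\w{\wedge}
\def\pa{\partial}
\def\om{\omega}
\def\Om{\Omega}
\def\La{\Lambda}
\def\la{\lambda}
\def\ep{\epsilon}
\def\dpp{\partial_+}
\def\R{\mathbb{R}}
\def\CP{\mathcal{P}}
\def\CC{\mathcal{C}}
\def\CD{\mathcal{D}}
\def\CF{\mathcal{F}}
\def\CG{\mathcal{G}}
\def\CH{\mathcal{H}}
\def\X{\mathfrak{X}}
\def\bp{\mathbf{p}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{\bf Primitive Cohomology and Hodge Theory\\ for Degenerate Closed Two-Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
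Tseng and Yau proved that the primitive cohomologies of a compact symplectic manifold are finite dimensional and have a Hodge theory. We extend their theorem to degenerate forms. On every closed oriented manifold of dimension $2n$ or $2n+1$, finiteness, duality and the Hodge decomposition hold in $L^2$, in all degrees $k\le n-2$, for an open dense set of closed two-forms in each de Rham class. This range is optimal: in large even dimensions, finiteness in degree $n-1$ fails on an open set of closed forms. Under a controllability condition, satisfied by all folded symplectic forms and by generic closed forms on four-manifolds, the theory holds for smooth forms in every degree. We also find the exact order of subellipticity of the primitive Laplacian.
\end{abstract}

\tableofcontents

\section{Introduction}

Tseng and Yau \cite{TY} showed that the primitive forms on a compact symplectic manifold $(M^{2n},\om)$ make up an elliptic complex. As a result, the cohomologies $PH^k_{\pa_+}(M)$ and $PH^k_{\pa_-}(M)$, for $k<n$, are finite dimensional, have harmonic representatives, and are dual to each other. The subject of this paper is how much of that theorem survives when $\om$ is allowed to degenerate.

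The question makes sense for a simple reason. Let $M$ be a closed oriented manifold of dimension $m\ge4$, put $n=\lfloor m/2\rfloor$, and let $\om$ be any closed two-form. Fix a Riemannian metric, and write $L=\om\,\w$, $\La=L^*$ and $\delta=d^*$. Since $d$ commutes with $L$, the operator $\delta$ preserves the spaces $\CP^k=\Om^k\cap\ker\La$ of smooth primitive forms. It also preserves the spaces
$$\CD^k=\{B\in L^2\Om^k:\ \La B=0,\ \delta B\in L^2\}~.$$
So we have three cohomologies,
\begin{equation}\label{three}
PH^k_+=H^k\big(\Om^*/L\,\Om^{*-2},d\big)~,\qquad
PH^k_-=\frac{\ker\delta\cap\CP^k}{\delta\,\CP^{k+1}}~,\qquad
PH^k_{(2)}=\frac{\ker\delta\cap\CD^k}{\delta\,\CD^{k+1}}~,
\end{equation}
where no closure is taken in the last quotient. The Hodge star turns primitive forms into coeffective forms, those killed by $L$, so none of the three depends on the metric. For symplectic $\om$, the first is $PH^k_{\pa_+}$ and the other two are isomorphic to $PH^k_{\pa_-}$.

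In the symplectic case these groups are well understood. The coeffective half of the complex goes back to Bouche \cite{Bo} and Fern\'andez--Ib\'a\~nez--de Le\'on \cite{FIL}. The whole complex was also found by Smith in dimension four and by Rumin and Seshadri; see Eastwood \cite{Ea}, who extended it to conformally symplectic forms. Powers of $\om$ are treated in \cite{TTY,UV}. By \cite{Ea,TTY}, the dimension in degree $k$ is
\begin{equation}\label{hk}
h^k=\dim\coker\big(L:H^{k-2}(M)\to H^k(M)\big)+\dim\ker\big(L:H^{k-1}(M)\to H^{k+1}(M)\big)~.
\end{equation}
Tanaka and Tseng \cite{TT} showed that the complex is quasi-isomorphic to the mapping cone of $L$, and Clausen, Tang and Tseng \cite{CTT} studied the cone of an arbitrary closed form. However, the passage from the cone to primitive forms requires division by $\om$, and all the finiteness theorems for primitive forms that we know of assume that $\om$ has constant rank. Where the rank drops, ellipticity is lost. Where it drops further, the primitive forms are no longer the sections of a vector bundle.

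We treat these two difficulties in turn. The components of the operator $u\mapsto du\w\om^k$ are vector fields. We call $\om$ \emph{$k$-transitive} if their flows can carry every point into the set where $\om^{k+1}\ne0$. For such a form, all three groups in \eqref{three} have dimension $h^k$, and there is a smooth Hodge decomposition (Theorem \ref{smooth}). Symplectic forms are trivially $k$-transitive for all $k<n$. Folded symplectic forms, and generic closed forms in dimensions $4,5,7$ and $9$, have this property too. Moreover, if $\om^k$ has no zeros, the first-order system $(\dpp,\delta)$ on $\CP^k$ gains $\ep$ derivatives exactly when the brackets of length at most $1/\ep$ of these vector fields span $TM$ (Theorem \ref{sub}). The case $\ep=1$ is the ellipticity proved in \cite{TY} for degrees $k<n$.

Our main result needs no lower bound on the rank. We call $\om$ \emph{transverse} if, as a section of $\bigwedge^2T^*M$, it is transverse to the submanifold of forms of each given rank. Transverse forms are open and dense in every de Rham class (Martinet \cite{Ma}; see also \cite{KO}). We prove in Theorem \ref{main} that for every transverse form
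\begin{equation}\label{headline}
\dim PH^k_{(2)}=\dim PH^k_+=h^k\qquad\text{for }0\le k\le n-2~,
\end{equation}
that these two groups are dual, and that the $L^2$ Hodge decomposition holds with closed ranges. The heart of the proof is an $L^2$ filling inequality for isotropic cycles, valid across all the rank strata.

One would like \eqref{headline} to hold generically for $k=n-1$ as well, and for smooth forms in place of $L^2$ forms. Both statements are false. In Section 4 we construct, on every manifold of large even dimension, an open set of closed forms with $\dim PH^{n-1}_{(2)}=\infty$. For each $j\ge1$ and all large $m$, we also construct an open set with $\dim PH^{n-j}_-=\infty$. Table \ref{tab} collects the results. We do not decide whether $PH^{n-1}_{(2)}$ is generically finite dimensional for odd $m\ge11$, or for even $m\ge6$ below the dimensions of our examples.

\begin{table}[t]
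\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c}
 & $\dim PH^k_+$ & $\dim PH^k_{(2)}$ & $\dim PH^k_-$\\ \hline
symplectic, $k<n$ \cite{TY,Ea,TTY} & $h^k$ & $h^k$ & $h^k$\\
$k$-transitive & $h^k$ & $h^k$ & $h^k$\\
transverse, $k\le n-2$ & $h^k$ & $h^k$ & can be $\infty$\\
transverse, $k=n-1$ & $h^k$ & can be $\infty$ & can be $\infty$
\end{tabular}
\caption{Primitive cohomologies of a closed two-form. Each infinite value occurs on an open set of closed forms.}\label{tab}
\end{table}

Some of our methods have precedents. Correcting an averaged Euclidean homotopy so that it respects a smaller complex is the strategy of Baldi, Franchi and Pansu \cite{BFP} for Rumin's complex. Inverting a generic non-elliptic operator by an explicit formula is in the spirit of Gromov \cite[\S2.3.8]{Gr}. The analogous Laplacian for the ideal of a Pfaffian system was studied by Daniel and Ma \cite{DM}.

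\section{Primitive cohomologies of a closed two-form}

We first show that a closed form $\eta$ can be recovered from $\om\w\eta$ even where $L$ is not injective. We then deduce the smooth Hodge theory. Spaces of closed forms carry the $C^\infty$ topology, and $\|\cdot\|_s$ is the norm of the Sobolev space $H^s$, with $\|\cdot\|=\|\cdot\|_0$. We write $\lesssim$ and $\asymp$ for inequality and equality up to constant factors.

\subsection{Primitive structures and transitivity}

\begin{lem}\label{alg}
Let $b$ be a two-form on a Euclidean space, $L=b\,\w$ and $\La=L^*$.
\begin{itemize}
\item[(i)] For vectors $u_1,\dots,u_j$ we have $L^{j+1}\iota_{u_1}\cdots\iota_{u_j}=TL$, where the operator $T$ is polynomial in $b$ and alternating multilinear in the $u_i$.
\item[(ii)] If $b^{k+1}\ne0$, then $L$ is injective on $k$-forms. The map $R_b=L(\La L)^{-1}$ on $k$-forms satisfies $\La R_b=R_b^*L=1$, and for $b$ in a bounded set,
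$$|R_b|\lesssim|b^{k+1}|^{-1}~,\qquad|\nabla_bR_b|\lesssim|b^{k+1}|^{-2}~.$$
\end{itemize}
\end{lem}

\begin{proof}
The commutator $[L,\iota_u]=-(\iota_ub)\,\w$ commutes with $L$. Hence $\mathrm{ad}_L^{\,j+1}$ kills $\iota_{u_1}\cdots\iota_{u_j}$, and expanding this identity gives (i). Taking $j=k$ gives $|b^{k+1}|\,|\eta|\lesssim|L\eta|$ for $k$-forms $\eta$, which is the first bound. The second follows from $\dot R=(1-R\La)\dot LR^*R-R\dot\La R$.
\end{proof}

\begin{dfn}
For $1\le k<n$, let $\X_k$ be the module of vector fields $X$ defined by
$$\xi(X)=\langle\xi\w\om^k,\mathbf u\rangle\qquad(\xi\in T^*M)~,$$
where $\mathbf u$ is a smooth $(2k+1)$-vector field. The form $\om$ is \emph{$k$-transitive} if each point of $M$ is sent into $\{\om^{k+1}\ne0\}$ by some composition of flows of elements of $\X_k$.
\end{dfn}

The values of $\X_k$ at a point fill out the tangent space, $\ker\om$, or $\{0\}$, according as the rank of $\om$ there is greater than, equal to, or less than $2k$. In particular, if $\om$ is $k$-transitive then $\om^k$ has no zeros, and $\om$ is $j$-transitive for all $j\le k$.

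\begin{lem}\label{left}
For $X\in\X_k$ there is a smooth bundle map $T_X$ such that
\begin{equation}\label{lie}
\mathcal L_X\eta=d\,T_XL\eta
\end{equation}
for all closed $k$-forms $\eta$. If $\om$ is $k$-transitive, there is a linear operator $S$, bounded from $H^s$ to $H^{s-1}$ for every real $s$, such that $SL\eta=\eta$ for all closed distributional $k$-forms $\eta$.
\end{lem}

\begin{proof}
Put $\xi=\iota_{u_1}\cdots\iota_{u_{k-1}}\eta$. By Lemma \ref{alg}(i), $\xi(X)=\langle L^k\xi,\mathbf u\rangle$ is a linear function of $L\eta$ with smooth coefficients. Thus $\iota_X\eta=T_XL\eta$, and Cartan's formula gives \eqref{lie}.

If $\phi_t$ is the flow of $X$, then $\phi_t^*\eta-\eta=\int_0^t\phi_s^*\,dT_XL\eta\,ds$. By telescoping, any composition $\phi$ of such flows satisfies $\phi^*\eta-\eta=S_\phi L\eta$, where $S_\phi:H^s\to H^{s-1}$ is bounded. Choose a finite partition of unity $\chi_i$ and compositions $\phi_i$ with $\om^{k+1}\ne0$ on $\phi_i(\operatorname{supp}\chi_i)$. Then $S=\sum_i\chi_i\,(\phi_i^*R_\om^*-S_{\phi_i})$ has the required properties.
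\end{proof}

The adjoint $S^*$ also loses only one derivative. For a $k$-form $\gamma\in H^2$, the difference $\gamma-\La S^*\gamma$ is orthogonal to all closed forms. Therefore
\begin{equation}\label{dual}
\gamma=\La S^*\gamma+\delta\gamma'~,
\end{equation}
where $\gamma'$ can be taken smooth if $\gamma$ is smooth.

\begin{lem}\label{generic}
Let $1\le k<n$. Among the forms in a de Rham class for which $\om^k$ has no zeros, the $k$-transitive ones are open and dense.
\end{lem}

\begin{proof}
Openness follows from compactness and the continuous dependence of flows. For density, write $\om=\om_0+d\gamma$. Take coordinates centered at a point, ordered so that $\om^k(\pa_1,\dots,\pa_{2k})\ne0$ there. Let $X$ be defined by $\mathbf u=\pa_1\w\dots\w\pa_{2k+1}$, so that $Xx_{2k+1}\ne0$, and let $f=\om^{k+1}(\pa_1,\dots,\pa_{2k+2})$.

Adding $s\,x_{2k+1}^{j+1}\,dx_{2k+2}$ to $\gamma$ leaves $X$ unchanged, and changes $f$ by $s\,x_{2k+1}^j$ times a non-vanishing function. So the equations $f=Xf=\dots=X^mf=0$ define a submanifold of codimension $m+1$ in the space of jets of $\gamma$. By Thom's transversality theorem, a dense set of $\gamma$ avoids these submanifolds for all charts of a finite atlas and all orderings of the coordinates. Finally, if $X^jf\ne0$ at a point, then the flow line of $X$ through that point meets $\{f\ne0\}$.
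\end{proof}

The condition $\om^{n-1}=0$ has codimension $6$ for even $m$ and codimension $10$ for odd $m$. Hence, for $m=4,5,7,9$, the $(n-1)$-transitive forms are open and dense in every class.

\subsection{The mapping cone}

As in \cite{TT,CTT}, let $\CC^k=\Om^k\oplus\Om^{k-1}$. Its differential and the adjoint of the differential are
$$d_\CC(A,\beta)=(dA-L\beta,\,-d\beta)~,\qquad\delta_\CC(a,\gamma)=(\delta a,\,-\La a-\delta\gamma)~.$$
Since $L$ has order zero, this complex is elliptic for every closed $\om$. Its long exact sequence gives $\dim H^k(\CC)=h^k$. The homology $H_k(\CC)$ of $\delta_\CC$ is dual to $H^k(\CC)$, and may be computed with smooth forms or with distributions. The maps $(A,\beta)\mapsto A$ and $B\mapsto(B,0)$ induce
\begin{equation}\label{maps}
H^k(\CC)\to PH^k_+~,\qquad PH^k_-\to PH^k_{(2)}\to H_k(\CC)~,
\end{equation}
and these are compatible with the $L^2$ pairing. The first map is easy to control.

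\begin{lem}\label{plus}
If $L$ is injective on smooth closed forms of degrees $k-1$ and $k$, then $H^k(\CC)\cong PH^k_+$. This holds if $\om$ is $k$-transitive, or if $\om^{k+1}\ne0$ on a dense set.
\end{lem}

\begin{proof}
If $dA=L\beta$, then $L\,d\beta=0$, so $d\beta=0$. This proves surjectivity. If $(A,\beta)$ is a cocycle and $A=dA'+L\gamma$, then $\beta-d\gamma$ is closed and is killed by $L$. So it vanishes, and $(A,\beta)=d_\CC(A',-\gamma)$. The last assertion follows from Lemmas \ref{left} and \ref{alg}(ii).
\end{proof}

\subsection{A subelliptic complex}

In this subsection $1\le k<n$, and $\om^k$ has no zeros. The primitive forms of each degree $j\le k+1$ then form a vector bundle, with orthogonal projection $\Pi$. The operator $\dpp=\Pi d$ has square zero and formal adjoint $\delta$. We let $\Delta_j=\dpp\delta+\delta\dpp$ on $\CP^j$ for $j\le k$. For $B\in\CP^k$, write $dB=\dpp B+L\beta$ and put $DB=d\beta$. Then $DB$ is a closed $k$-form, and
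\begin{equation}\label{LD}
L\,DB=-d\,\dpp B~.
\end{equation}

\begin{lem}\label{symbol}
The system $(\dpp,\delta,D)$ on $\CP^k$, of orders $(1,1,2)$, has injective symbol. So its distributional solutions are smooth, and
\begin{equation}\label{ell}
\|B\|_s\lesssim\|\dpp B\|_{s-1}+\|\delta B\|_{s-1}+\|DB\|_{s-2}+\|B\|_{s-1}~.
\end{equation}
Moreover, $\Delta_{k-1}$ is elliptic.
\end{lem}

\begin{proof}
Let $\xi\ne0$, and suppose that $\La B=0$, $\iota_\xi B=0$, $\xi\w B=L\beta$ and $\xi\w\beta=0$. Then $\beta=\xi\w\gamma$, so $B=L\gamma+\xi\w\gamma'$. Since $B$ is orthogonal to both terms, $B=0$. For $B$ of degree $k-1$, the equation $\xi\w\beta=0$ follows from $\xi\w B=L\beta$, because $L$ is injective on $(k-1)$-forms.
\end{proof}

Let $G$ be the Green operator of $\Delta_{k-1}$. Then $\mathbf P=1-\dpp G\delta$ is a pseudodifferential operator of order zero on $\CP^k$, with $\delta\mathbf P=0$ and $\dpp\mathbf P=\dpp$. Its symbol is the orthogonal projection onto the primitive forms killed by $\iota_\xi$.

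\begin{thm}\label{smooth}
Let $\om$ be $k$-transitive, and let $\CH^k=\ker\Delta_k\subset\CP^k$. Then:
\begin{itemize}
\item[(i)] All the maps in \eqref{maps} are isomorphisms. In particular, the three groups \eqref{three} have dimension $h^k$, and $PH^k_+$ is dual to $PH^k_-$.
\item[(ii)] There is an orthogonal decomposition $\CP^k=\CH^k\oplus\dpp\CP^{k-1}\oplus\delta\,\CP^{k+1}$, and $\CH^k\cong PH^k_\pm$.
\end{itemize}
\end{thm}

\begin{proof}
(i) By Lemma \ref{plus}, it remains to show that $PH^k_-$ and $PH^k_{(2)}$ map isomorphically to $H_k(\CC)$. Let $(a,\gamma)$ be a smooth cycle of degree $k$. Since $\om^k$ has no zeros, $\gamma=\La W$ with $W$ smooth. Adding $\delta_\CC(W,0)$ gives a cycle of the form $(B,0)$, so both maps are onto.

Now suppose that $B\in\CD^k$ and $(B,0)=\delta_\CC(a,\gamma)$. By ellipticity we may take $a,\gamma\in H^1$. Since $\delta\gamma=-\La a\in H^1$, we may replace $\gamma$ by its exact part and assume that $\gamma\in H^2$. Put $U=a+\delta S^*\gamma\in L^2$. Then $\delta U=B$, and \eqref{dual} gives $\La U=\La a+\delta\gamma=0$. If $B$ is smooth, so is $U$. Thus both maps are injective.

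(ii) The range $\delta\CD^{k+1}$ has finite codimension among the $L^2$ cycles, so it is closed. Let $B$ be a cycle orthogonal to it. Then $\dpp B=0$ as a distribution, and $DB=SL\,DB=0$ by \eqref{LD}. By Lemma \ref{symbol}, $B$ is smooth, so $B\in\CH^k$. Conversely, $\CH^k$ consists of cycles orthogonal to $\delta\CD^{k+1}$.

Given any $B\in\CP^k$, the smooth cycle $\mathbf PB$ therefore differs from an element of $\CH^k$ by an element of $\delta\CD^{k+1}$. By (i), this difference lies in $\delta\,\CP^{k+1}$. This proves the decomposition, and the isomorphisms follow from it.
\end{proof}

The two middle cohomologies of \cite{TY} also extend, once they are written without inverting $L$.

\begin{cor}
If $m=2n$ and $\om$ is $(n-1)$-transitive, then the groups
$$\frac{\{A\in\Om^n:\ dA=L\beta\text{ for a closed }\beta\}}{d\Om^{n-1}+L\Om^{n-2}}~,\qquad
\frac{\{T\in\Om^n:\ dT=0,\ LT=0\}}{\{d\beta:\ L\beta\text{ is exact}\}}$$
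both have dimension $h^n$.
\end{cor}

\begin{proof}
The injectivity argument of Lemma \ref{plus} identifies the first group with $H^n(\CC)$. The map $T\mapsto(0,T)$ embeds the second in $H^{n+1}(\CC)$. It is onto because the Hodge star of \eqref{dual} reads $\Om^{n+1}=L\Om^{n-1}+d\Om^n$. Poincar\'e duality gives $h^{n+1}=h^n$.
\end{proof}

We now determine what takes the place of ellipticity.

\begin{thm}\label{sub}
Suppose that $\om^k$ has no zeros, and let $0<\ep\le1$. The estimate
\begin{equation}\label{subest}
\|B\|_\ep\lesssim\|\dpp B\|+\|\delta B\|+\|B\|\qquad(B\in\CP^k)
\end{equation}
holds if and only if the brackets of length at most $1/\ep$ of elements of $\X_k$ span every tangent space.
\end{thm}

\begin{proof}
We show that each condition is equivalent to the scalar estimate
\begin{equation}\label{scalar}
\|u\|_\ep\lesssim\|du\w\om^k\|+\|u\|\qquad(u\in C^\infty(M))~.
\end{equation}
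Note that $\|du\w\om^k\|\asymp\sum\|X_iu\|$ for a finite set of generators $X_i$ of $\X_k$.

Let $r=\lfloor1/\ep\rfloor$. If the brackets of length at most $r$ span, then $\|u\|_{1/r}\lesssim\sum\|X_iu\|+\|u\|$ by Rothschild and Stein \cite{RS}. Suppose that they fail to span at some point. Give the $X_i$ weight $1$, and adjoin the coordinate fields with weight $r+1$. There are privileged coordinates $z_j$ at the point \cite{BS}, with weights $1\le w_j\le w_m=r+1$, such that $X_iz_j=O(\tau^{w_j-1})$ on the box $|z_j|\le\tau^{w_j}$. A bump function $u$ rescaled to this box has $\|X_iu\|\lesssim\tau^{-1}\|u\|$ and $\|u\|_\ep\gtrsim\tau^{-(r+1)\ep}\|u\|$. So \eqref{scalar} fails as $\tau\to0$.

Assume \eqref{scalar}. Commuting with an elliptic operator of order $-2$ and applying the result to components gives $\|\eta\|_{\ep-2}\lesssim\sum\|\mathcal L_{X_i}\eta\|_{-2}+\|\eta\|_{-2}$ for forms $\eta$. For $\eta=DB$, the right side is $\lesssim\|\dpp B\|+\|B\|$ by \eqref{lie} and \eqref{LD}. Now \eqref{ell} gives \eqref{subest}.

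Assume \eqref{subest}. Let $A_V=\iota_{v_1}\cdots\iota_{v_k}\om^k$, where the $v_i$ run over a finite set of vector fields spanning $TM$. A contraction of $\om^k$ with only $k-1$ vectors is divisible by $\om$. Therefore
$$du\w A_V\equiv\pm\,\iota_{v_1}\cdots\iota_{v_k}(du\w\om^k)\pmod\om~.$$
Applying \eqref{subest} to $B_V=\mathbf P\Pi(uA_V)$, we get $\|B_V\|_\ep\lesssim\|du\w\om^k\|+\|u\|$.

To obtain \eqref{scalar}, it is enough to check that $u\mapsto((B_V)_V,\,du\w\om^k)$ has injective symbol. Let $\xi\ne0$ and $\xi\w\om^k=0$. Then $\om$ has rank $2k$ at this point, $\xi$ lies in $E=(\ker\om)^\perp$, and the $A_V$ span $\bigwedge^kE$. The hyperplane $\xi^\perp\cap E$ contains a Lagrangian subspace of $E$. Its volume element is primitive and is killed by $\iota_\xi$. So the symbol of $\mathbf P\Pi$ does not kill all the $A_V$.
\end{proof}

For example, a folded symplectic form is symplectic off a hypersurface, near which it is locally $x_1\,dx_1\w dy_1+\sum_{i\ge2}dx_i\w dy_i$. Such forms exist on all closed oriented four-manifolds \cite{Ca}. Here $\X_{n-1}$ is generated by $\pa_{x_1},\pa_{y_1},x_1\pa_{x_i},x_1\pa_{y_i}$. So $\om$ is $(n-1)$-transitive, and the optimal gain in degree $n-1$ is $\ep=1/2$ if the fold is non-empty.

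\section{Hodge theory for transverse two-forms}

From now on the rank of $\om$ may drop arbitrarily. We regard $L^2$ forms as currents, that is, as multivector-valued densities. Then $\delta$ is the boundary operator and $\La$ is contraction with $\om$. Neither involves the metric, so we may use the Euclidean metric in any chart. We write $\La_b$ for contraction with a two-form $b$.

\subsection{Division by a degenerate two-form}

The pointwise right inverse $R_b$ is too singular for our purpose. We will only need to divide multivectors that are nearly isotropic, and for these there is a much better bound.

A two-form $b$ on $\R^m$ can be written as $\sum_{i\le n}\la_i\,e_i\w f_i$, with orthonormal $e_i,f_i$ and singular values $\la_1\ge\dots\ge\la_n\ge0$. For $t>0$ set
\begin{equation}\label{Theta}
\Theta_t(b)=\prod_{i=1}^{n-1}\Big(1+\frac t{\la_i(b)}\Big)~.
\end{equation}
The smallest singular value is left out of this product.

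\begin{dfn}
A \emph{$t$-atom} for $b$, where $t\ge0$, is a $k$-vector $v_1\w\dots\w v_k$ with $|v_i|\le1$ and $|b(v_i,v_j)|\le t$. For $t>0$, let $N_{b,t}$ be the norm on $k$-vectors whose unit ball is the convex hull of the $t$-atoms.
\end{dfn}

The norm $N_{b,t}$ decreases as $t$ grows, and $N_{b,t}\asymp N_{b',t}$ when $|b-b'|\lesssim t$.

\begin{lem}\label{atoms}
Let $\la_n(b)>0$ and $k\le n$. Every $k$-vector $T$ with $\La_bT=0$ is a linear combination $\sum c_a\mathbf v_a$ of $0$-atoms with $\sum|c_a|\le C|T|$, where $C$ depends only on $m$.
\end{lem}

\begin{proof}
Complete the $e_i,f_i$ to an orthonormal basis. Put $\pi_i=e_i\w f_i$ and $\pi_J=\prod_{j\in J}\pi_j$. Every monomial is $\pm\mu\w\pi_J$, where $\mu$ contains no complete pair $\pi_i$, and $J$ lies in the set $I$ of indices not occurring in $\mu$. We have $\La_b(\mu\w\pi_J)=\mu\w\sum_{j\in J}\la_j\pi_{J\setminus j}$, so we may fix $\mu$. Let $N=|I|$ and $a=|J|$; then $2a\le N$. Since $\La_b$ is onto in this degree, its kernel on this block has dimension $\binom Na-\binom N{a-1}$.

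By the ballot theorem, this is also the number of sets $J$ that admit an injection $j\mapsto j'$ into $I\setminus J$ with $j'<j$. For each such $J$, choose one injection and form the primitive element
$$\mu\w\prod_{j\in J}\Big(\pi_j-\frac{\la_j}{\la_{j'}}\,\pi_{j'}\Big)~.$$
It equals $\mu\w\pi_J$ plus monomials with a smaller sum of indices, whose coefficients are at most $1$ in absolute value. A unitriangular matrix with bounded entries has a bounded inverse. So these elements form a basis of the kernel, in which the coefficients of $T$ are $O(|T|)$.

Finally, for $s=\la_j/\la_i\le1$ we have
$$\pi_j-s\pi_i=(e_j+se_i)\w(f_j-f_i)+e_j\w f_i-s\,e_i\w f_j~.$$
Each of the three terms is isotropic, and different factors of the product lie in $b$-orthogonal subspaces.
\end{proof}

We will use the following remark twice. Let $\R^m=E\oplus K$ be an orthogonal splitting. Suppose that the block $b_{EE}$ has a bounded inverse and that the other blocks of $b$ are bounded. A change of basis which is bounded, with bounded inverse, takes $b$ to $b_{EE}\oplus b'$. Here the Schur complement $b'=b_{KK}-b_{KE}b_{EE}^{-1}b_{EK}$ is bounded. Such a change of basis alters singular values only by bounded factors. Hence
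\begin{equation}\label{schur}
\Theta_1(b)\asymp\Theta_1(b')~,
\end{equation}
where on the right \eqref{Theta} is read with $n'=\lfloor\frac12\dim K\rfloor$ in place of $n$, and an empty product is $1$.

\begin{lem}[Division lemma]\label{division}
Let $k\le n-2$ and $t>0$, and let $\mathbf v$ be a $t$-atom of degree $k$ for $b_0$. On the set where $|b-b_0|\le C_1t$ and $\la_{n-1}(b)>0$, there is a smooth $(k+2)$-vector $W(b)$ with
$$\La_bW(b)=\mathbf v~,\qquad|W|\le Ct^{-1}\Theta_t(b)~,\qquad|\nabla_bW|\le Ct^{-2}\Theta_t(b)^2~.$$
The constant $C$ depends only on $m$ and $C_1$.
\end{lem}

\begin{proof}
Dividing all two-forms by $t$, we may assume that $t=1$. The difficulty is that $b_0$ may now be very large. We will shrink it by a linear map adapted to $\mathbf v=v_1\w\dots\w v_k$.

Put $C_0=4mC_1+2$. Let $E$ be the sum of the planes of $b_0$ with $\la_i(b_0)\ge C_0$, let $K=E^\perp$, and let $\beta=b_0|_E/C_0$. The projections $v_i^E$ satisfy $|\beta(v_i^E,v_j^E)|\le2$. The set $Y_0=\{u\in E:|\beta(u,\cdot)|\le1\}$ lies in the unit ball. So $|\beta|\le2$ on pairs of points in the convex hull $Y$ of $Y_0$ and the $\pm v_i^E$.

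By John's theorem, there is a centered ellipsoid $\mathcal E$ with $Y\subset\mathcal E\subset\sqrt m\,Y$. In a suitable $\mathcal E$-orthonormal basis $e_i',f_i'$, the form $\beta$ is in normal form with singular values $0<\mu_i\le2m$. Let $g_E:E\to E$ send a Euclidean orthonormal basis to the vectors $e_i'/\sqrt{\mu_i}$, $f_i'/\sqrt{\mu_i}$. Then all singular values of $g_E^*\beta$ equal $1$, and $|g_E^{-1}u|\le\sqrt{2m}$ for $u\in\mathcal E$. It follows that
$$|g_Ez|=\sup_{u\in Y_0}|\beta(u,g_Ez)|=\sup_{u\in Y_0}|(g_E^*\beta)(g_E^{-1}u,z)|\le\sqrt{2m}\,|z|~.$$

Put $g=g_E\oplus1_K$. We have shown that $g$, $g_*^{-1}\mathbf v$ and $g^*b$ are bounded. By the choice of $C_0$, the $EE$-blocks of both $b$ and $g^*b$ have bounded inverses. These two forms have the same Schur complement, so \eqref{schur} applies to both. As $k+1\le n-1$, we get
$$|(g^*b)^{k+1}|\gtrsim\Theta_1(g^*b)^{-1}\asymp\Theta_1(b)^{-1}~.$$
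Now take $W(b)=g_*R_{g^*b}\,g_*^{-1}\mathbf v$, and use $\La_bg_*=g_*\La_{g^*b}$ and Lemma \ref{alg}(ii).
\end{proof}

Transversality enters through the next estimate.

\begin{lem}\label{average}
Let $\om$ be a transverse two-form on $\R^m$. For cubes $Q$ of side $r$ in a fixed bounded set,
$$\int_Q\Theta_r(\om_x)^{9/2}\,dx\lesssim|Q|~.$$
\end{lem}

\begin{proof}
We first bound the average of $\Theta_r^{9/2}$ over a ball $|b-b_0|\le C_1r$ in the space of all two-forms, uniformly in $b_0$ and $r$. Scale to $r=1$, and split $\R^m=E\oplus K$ as in the previous proof. With the other blocks fixed, $b_{KK}\mapsto b'$ is a translation. By \eqref{schur}, it is enough to show that $\Theta_1^{9/2}$ is locally integrable on $\bigwedge^2K^*$.

By Weyl's integration formula, the singular values have density proportional to $\prod_{i<j}(\la_i^2-\la_j^2)^2$, times $\prod\la_i^2$ if $\dim K$ is odd. On a bounded set this is $\lesssim\prod_i\la_i^{4(n'-i)}$. Since $4(n'-i)-\frac92>-1$ for $i\le n'-1$, the integral converges.

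Transversality says that $\Phi(x,g)=g^*\om_x$ is a submersion on $\R^m\times GL_m$. So for small $r$, the normalized measure on $Q\times\{|g-1|<r\}$ is pushed forward by $\Phi$ to at most a constant times the normalized measure on a ball of radius $C_1r$. Since $\Theta_r(g^*b)\asymp\Theta_r(b)$ for $g$ near $1$, the estimate follows. Larger cubes are covered by boundedly many small ones.
\end{proof}

\subsection{A local $L^2$ Poincar\'e lemma}

\begin{prop}\label{poincare}
Let $\om=d\theta$ be transverse on $\R^m$, let $O$ be a bounded convex open set, and let $0\le k\le n-2$. Let $T$ be an $L^2$ current of dimension $k$, with compact support in $O$, such that $\delta T=0$ and $\La T=0$. If $k=0$ assume that $T(1)=0$, and if $k=1$ assume that $T(\theta)=0$. Then $T=\delta U$ for an $L^2$ current $U$ with compact support in $O$ and $\La U=0$.
\end{prop}

\begin{proof}
\emph{Step 1: two cone constructions.} For $a\in O$, the cone on $T$ with vertex $a$ is
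$$h_aT(\eta)=\int_0^1\!\!\int s^k\,\big\langle\eta_{a+sv},\,v\w T(y)\big\rangle\,dy\,ds~,\qquad v=y-a~.$$
It satisfies $\delta h_aT=T$. Fix $\varphi\in C_c^\infty(O)$ of integral one, and let $U_0=\int\varphi(a)\,h_aT\,da$. This is Bogovski\u\i's operator (see \cite{CM}). Its kernel is $O(|x-y|^{1-m})$, so $U_0\in L^2$. If $k=0$, we are done.

Let $k\ge1$. The measure $\La h_aT$ is a cycle, and for $k=1$ its total mass is $T(\theta)=0$. So $V=\int\varphi(a)\,h_a\La h_aT\,da$ satisfies $\delta V=\La U_0$. It suffices to find $W\in H^1$, with compact support in $O$, such that $\La W=V$. Indeed, $U=U_0-\delta W$ then has all the required properties.

It matters that both cones have the same vertex. Composing the two integrals gives
$$h_a\La h_aT(\eta)=\int_0^1\!\!\int\tau^{k-1}\big\langle\eta_{a+\tau v},\,v\w\La_{\bar\om}(v\w T(y))\big\rangle\,dy\,d\tau~,\qquad\bar\om=\int_\tau^1s\,\om_{a+sv}\,ds~.$$
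We average over $a$, and change variables to $x=a+\tau v$ and $\varsigma=1/(1-\tau)$. The result is
\begin{align}
V(x)&=\int(y-x)\w\La_{\Xi(x,y)}\big((y-x)\w T(y)\big)\,dy~,\label{V}\\
\Xi(x,y)&=\int_0^1\psi(x,y,\kappa)\,\om_{y+\kappa(x-y)}\,d\kappa~,\notag\\
\psi(x,y,\kappa)&=\int_1^\infty(1-1/\varsigma)^{k-1}(1-\kappa/\varsigma)\,\varsigma^{m-1}\varphi\big(y+\varsigma(x-y)\big)\,d\varsigma~.\notag
\end{align}
The integrand of \eqref{V} vanishes unless $x$ lies in the convex hull of $\operatorname{supp}T\cup\operatorname{supp}\varphi$, a compact subset of $O$. Write $\Xi=c\,\om_y+\Xi'$ with $c=\int_0^1\psi\,d\kappa$. For $|x-y|\asymp r$, only $\varsigma\lesssim1/r$ contributes to $\psi$. Hence
\begin{equation}\label{kernel}
|\nabla_x^jc|+r^{-1}|\nabla_x^j\Xi'|\lesssim r^{-m-j}\qquad(j=0,1)~.
\end{equation}

\emph{Step 2: the integrand is nearly isotropic.} We claim that for almost every $y$, for all $v,c,\Xi'$ and all bounded $r$,
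\begin{equation}\label{near}
N_{\om_y,r}\big(v\w\La_{c\,\om_y+\Xi'}(v\w T(y))\big)\lesssim|v|^2\,\big(|c|+r^{-1}|\Xi'|\big)\,|T(y)|~.
\end{equation}
By transversality, $\la_n(\om_y)>0$ almost everywhere. By Lemma \ref{atoms}, we may assume that $T(y)=v_1\w\dots\w v_k$, where the $v_i$ are orthonormal and span an $\om_y$-isotropic plane. We may also assume that $|v|=1$. For any two-form $b$,
$$v\w\La_b(v\w T(y))=\sum_i\pm\,b(v,v_i)\;v\w v_1\w\dots\widehat{v_i}\dots\w v_k~.$$
Each product on the right becomes an $r$-atom when $v$ is multiplied by a small constant times $r$. This gives the bound for $b=\Xi'$. For $b=\om_y$, rotate the basis so that $\om_y(v,v_i)=0$ for $i\ge2$. Only $v\w v_2\w\dots\w v_k$ remains, and it is a $0$-atom. This proves \eqref{near}.

\emph{Step 3: division at each scale.} Split the kernel in \eqref{V} smoothly into pieces supported in $r/2\le|x-y|\le2r$, with $r\in2^{\mathbb Z}$. Split each piece further by a partition of unity in $x$, subordinate to cubes $Q$ of side $r$ with bounded overlap. We obtain $V=\sum_QV_Q$ in $L^2$, with $V_Q$ smooth and supported in $Q$. Write $\langle\cdot\rangle_Q$ for the average over $Q$, and $x_Q$ for the center of $Q$. The multivector in \eqref{near} is quadratic in $v$, so polarization bounds its derivative in $v$ as well. With \eqref{kernel}, this gives
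\begin{equation}\label{VQ}
N_{\om_{x_Q},r}(\nabla^jV_Q)\lesssim r^{2-j}\,\langle|T|\rangle_{5Q}\qquad(j=0,1)~.
\end{equation}

Let $\varrho(x)=\la_{n-1}(\om_x)$, a Lipschitz function, and put $t=r+\varrho(x_Q)$. On $Q$ we have $t\asymp r+\varrho$, and hence $\Theta_t(\om_x)\lesssim\Theta_r(\om_x)$. Choose a basis $\mathbf v_a$ of the $k$-vectors, consisting of $t$-atoms for $\om_{x_Q}$, whose determinant is maximal in absolute value. By Cramer's rule, the coordinates of any $k$-vector in this basis are bounded by its norm $N_{\om_{x_Q},t}$. So $V_Q=\sum g_a\mathbf v_a$, where $|\nabla^jg_a|$ obeys the bound in \eqref{VQ}.

Apply Lemma \ref{division} to each $\mathbf v_a$, and put $W_Q(x)=\sum g_a(x)W_a(\om_x)$. Then $\La W_Q=V_Q$ on $\{\varrho>0\}$. Since $r/\varrho\le\Theta_r(\om_x)$, we have there
\begin{equation}\label{WQ}
|\nabla W_Q|+\frac{|W_Q|}\varrho\lesssim F_Q:=\frac rt\,\Theta_r(\om_x)^2\,\langle|T|\rangle_{5Q}\,\mathbf 1_Q~.
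\end{equation}
By Lemma \ref{average}, $F_Q\in L^2$. Multiplying $W_Q$ by cutoffs $\chi(\varrho/s)$ which vanish near $\{\varrho=0\}$, and letting $s\to0$, we see from \eqref{WQ} that $W_Q\in H^1(\R^m)$.

\emph{Step 4: summation.} It remains to prove that $\sum_QF_Q\in L^2$. Then $W=\sum_QW_Q$ converges in $H^1$, has compact support in $O$, and satisfies $\La W=V$.

Lemma \ref{average} gives $\langle1+r/\varrho\rangle_Q\lesssim1$. By Jensen's inequality, $\langle\varrho/(r+\varrho)\rangle_Q\gtrsim1$, and so
$$\frac rt\,|Q|\lesssim\int_Q\frac{r\varrho}{(r+\varrho)^2}\,dx~.$$
Let $0\le g\in L^2$. H\"older's inequality and Lemma \ref{average} give $\langle g\,\Theta_r^2\rangle_Q\lesssim\langle g^{9/5}\rangle_Q^{5/9}$. With $\mathcal M$ the Hardy--Littlewood maximal operator, it follows that
$$\sum_Q\int gF_Q\lesssim\int\Big(\sum_{r\in2^{\mathbb Z}}\frac{r\varrho}{(r+\varrho)^2}\Big)\,\mathcal M(g^{9/5})^{5/9}\;\mathcal M|T|\;dx\lesssim\|g\|\,\|T\|~.$$
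Here we used that the sum in parentheses is bounded, and that $\mathcal M$ is bounded on $L^{10/9}$ and on $L^2$.
\end{proof}

\subsection{Comparing $PH_{(2)}$ with the mapping cone}

Let $\om$ be transverse on $M$, and let $L^2\CP^k$ be the Hilbert space of primitive $L^2$ forms. The rank of $\om$ is maximal off a closed null set, and there the primitive forms are a smooth bundle. So $\delta:L^2\CP^k\to L^2\CP^{k-1}$, with domain $\CD^k$, is closed and densely defined. We now let $\dpp$ be its Hilbert space adjoint, and we put $\CH^k=\ker\dpp\cap\ker\delta\subset L^2\CP^k$.

\begin{thm}\label{main}
Let $\om$ be a transverse closed two-form on $M$, and let $0\le k\le n-2$. For any Riemannian metric:
\begin{itemize}
\item[(i)] $PH^k_{(2)}\cong H_k(\CC)$ and $PH^k_+\cong H^k(\CC)$. Both groups have dimension $h^k$, and the $L^2$ product is a non-degenerate pairing between them.
\item[(ii)] There is an orthogonal decomposition into closed subspaces
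$$L^2\CP^k=\CH^k\oplus\im\dpp\oplus\im\delta~,$$
and $\CH^k\cong PH^k_{(2)}$.
\end{itemize}
\end{thm}

\begin{proof}
(i) The statement about $PH^k_+$ is Lemma \ref{plus}, which also covers $k=n-1$. For an open set $O\subset M$, let $\CG(O)$ be the complex $(\CC,\delta_\CC)$ with distributional coefficients of compact support in $O$. Let $\CF(O)$ be its subcomplex of elements $(B,0)$ with $B\in\CD^*$. It is enough to prove, for $O=M$, that
\begin{equation}\label{rel}
H_j\big(\CG(O)/\CF(O)\big)=0\qquad\text{for }j\le n-1~.
\end{equation}

First let $O$ be a bounded convex open subset of a chart with image $\R^m$, and write $\om=d\theta$ there. The complex $\CG(O)$ is an extension of two copies of the complex of compactly supported currents. Its homology is $\R$ in degrees $0$ and $1$, and is zero otherwise. The two classes are detected by the cocycles $1$ and $(\theta,1)$. Both come from $\CF(O)$; in degree one, take the boundary of a smooth two-current that pairs non-trivially with $\om$. So $H_j(\CF(O))\to H_j(\CG(O))$ is onto for all $j$. By Proposition \ref{poincare}, it is injective for $j\le n-2$. This proves \eqref{rel} for $O$.

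Both complexes are stable under multiplication by smooth functions. Partitions of unity therefore give Mayer--Vietoris sequences for $\CF$, $\CG$ and $\CG/\CF$. The connecting map lowers degree, so \eqref{rel} for $O$, $O'$ and $O\cap O'$ implies \eqref{rel} for $O\cup O'$. By induction, \eqref{rel} holds for finite unions of bounded convex open sets in a chart. It passes to increasing unions because supports are compact, so it holds for all open subsets of a chart. Induction over a finite atlas gives it for $M$.

(ii) By (i), $\im\delta$ has finite codimension in $\ker\delta$ in degrees $k$ and $k-1$. Hence both ranges are closed, and so is the range of the adjoint $\dpp$ in degree $k$. Thus $L^2\CP^k=\ker\delta\oplus\im\dpp$ and $\ker\delta=\CH^k\oplus\im\delta$.
\end{proof}

\section{Examples: Open sets of forms with infinite cohomology}

We now show that Theorem \ref{main} cannot be extended to degree $n-1$, or to smooth forms, by imposing further generic conditions.

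\begin{thm}\label{sharp}
\begin{itemize}
\item[(i)] For each $j\ge1$ and all sufficiently large $m$, every class in $H^2(M^m)$ contains a non-empty open set of closed forms with $\dim PH^{n-j}_-=\infty$.
\item[(ii)] For all sufficiently large $n$, every class in $H^2(M^{2n})$ contains a non-empty open set of closed forms with $\dim PH^{n-1}_{(2)}=\infty$.
\end{itemize}
\end{thm}

In this section we apply the Hodge star. A cycle in degree $k$ is now a closed $(m-k)$-form $T$ with $\om\w T=0$. A boundary is a form $dU$ with $\om\w U=0$.

\subsection{A stable normal form}

Let $m=c+2l$ with $c\ge4$. Use coordinates $y\in\R^c$ and $w=(p,q)\in\R^{2l}$, and put $\sigma=\sum dp_i\w dq_i$. Call a one-form $\sum h_j(y,w)\,dy_j$ \emph{axial} if each $h_j$ vanishes where $y_1=\dots=y_{j-1}=0$. In particular, $h_1=0$. Let $\theta_1,\dots,\theta_N$ be the axial monomials $y^Idy_j$ with $1\le|I|\le3$.

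\begin{prop}\label{normal}
Let $\theta_0$ be an axial form depending only on $y$, and let $Y\subset[-2,2]^c$ be a compact set, possibly empty, on which $d\theta_0$ has no zeros. If $l$ is large compared with $N$, every class in $H^2(M)$ contains a non-empty open set of closed forms $\om$ with the following properties.
\begin{itemize}
\item[(i)] In some chart containing $[-2,2]^c\times Z$, where $Z\subset\R^{2l}$ is a ball, we have $\om=\sigma+d\theta$ with $\theta$ axial. Moreover, $\om^{l+1}$ has no zeros on $Y\times Z$.
\item[(ii)] Write $\theta=\theta_0+\sum_{i=1}^Nf_i(w)\,\theta_i+O(|y|^4)$. Infinitely many points of $Z$ are centers of Darboux coordinates for $\sigma$ in which
\begin{equation}\label{fi}
f_i=p_i+\sum_{j\le N}q_j\,\ell_{ij}+O(|w|^3)~,
\end{equation}
where the $\ell_{ij}$ are linear functions of $p_1,\dots,p_{l-1}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\mathfrak n$ be the free nilpotent Lie algebra of step four on $N$ generators, and take $l>\dim\mathfrak n$. Fix a basis of $\mathfrak n$ consisting of iterated brackets of the generators. Identify $\R^{2l}$ with the cotangent bundle of $\exp\mathfrak n\times\R^{l-\dim\mathfrak n}$. Let $f_i^*$ be the fiberwise linear functions given by the left-invariant generators. Their Poisson brackets, indexed by our basis, define a submersion $\R^{2l}\to\mathfrak n^*$ which vanishes at $0$. We may assume that $df_i^*=dp_i$ at $0$.

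Put $\theta^*=\theta_0+\sum f_i^*\theta_i$ and $\om^*=\sigma+d\theta^*$. At $w=0$ we have $\om^*=\sigma+\sum dp_i\w\theta_i+d\theta_0$, whose rank is $2l+\operatorname{rank}d\theta_0$. So $(\om^*)^{l+1}$ has no zeros on $Y\times\bar Z$ for a small ball $Z$ about $0$. By cutting off a primitive, we find in every class a form equal to $\om^*$ on a chart containing $[-2,2]^c\times\bar Z$. Let $\om$ be a closed form near it.

(i) Moser's argument, with $y$ as a parameter, makes $\om$ restrict to $\sigma$ on each fiber $y=\text{const}$. Then $\om=\sigma+d(\sum h_jdy_j)$ for some functions $h_j$. Now trivialize the fibers by $\om$-orthogonal parallel transport from $y=0$, along the broken path which moves $y_c$ first and $y_1$ last. This transport is symplectic. It is trivial for $\om^*$, so it is close to the identity for $\om$. In the new coordinates, we can again write $\om=\sigma+d(\sum h_jdy_j)$, and now $h_j$ is independent of $w$ where $y_1=\dots=y_{j-1}=0$. Subtract from $\sum h_jdy_j$ the differential of its integral along the broken path. We get an axial form $\theta$ close to $\theta^*$.

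(ii) The functions $f_i$ are close to the $f_i^*$. So their brackets, indexed by our basis, define a submersion on $Z$ with a non-empty zero set of positive dimension. At a point of this set, all Poisson brackets of the $f_i$ of length at most four vanish. The functions $f_i$ and $\{f_i,f_j\}$, $i<j$, thus vanish there, and their differentials are independent and span an isotropic subspace. Choose affine Darboux coordinates in which the linear part of $f_i$ is $p_i$, and the linear parts of the $\{f_i,f_j\}$ are among $p_{N+1},\dots,p_{l-1}$.

Let $g_i$ be the quadratic part of $f_i$. Then $2\ell_{ji}:=\pa_{q_i}g_j-\pa_{q_j}g_i$ is, up to sign, the linear part of $\{f_i,f_j\}$. So the form $\sum_i(g_i-\sum_jq_j\ell_{ij})\,dq_i$ is closed in the variables $q_1,\dots,q_N$. Its coefficients are therefore $\pa_{q_i}F$ for a cubic polynomial $F(w)$. The Hamiltonian flow of $F$, for time $1$ or $-1$, removes these terms and gives \eqref{fi}.
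\end{proof}

A symplectic change of $w$ does not affect property (i). In the coordinates of (ii), put
$$\nu=dp_1\w\dots\w dp_l~,\quad\nu_j=\iota_{\pa_{p_j}}\nu~,\qquad\mu=dq_1\w\dots\w dq_l~,\quad\mu_j=\iota_{\pa_{q_j}}\mu~.$$
Then $\sigma\w\nu=0$, $\sigma\w\nu_j=-dq_j\w\nu$ and $\sigma\w\mu_j=dp_j\w\mu$. For a function $\psi(w)$, we have $d(\psi\mu)=\sigma\w\sum\psi_{p_j}\mu_j$. So the $l$-form $T_\psi=d(\sum_j\psi_{p_j}\mu_j)$ satisfies
\begin{equation}\label{Tpsi}
dT_\psi=0~,\qquad\sigma\w T_\psi=0~,\qquad\nu\w T_\psi=\Big(\sum_j\psi_{p_jq_j}\Big)\,\nu\w\mu~.
\end{equation}
Both examples below are in degree $k=l+1$.

\subsection{Smooth forms}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Take $c=2j+2$ or $2j+3$, according to the parity of $m$, so that $k=n-j$. Apply Proposition \ref{normal} with $\theta_0=y_1^4\,dy_2$ and $Y=\{y\in[-2,2]^c:|y_1|\ge1\}$. Work at one of the points in (ii), and put $A=dy_1\w\nu$.

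We first show that $A\w dU$ vanishes at the origin for every smooth $(m-k-1)$-form $U$ with $\om\w U=0$. For an $(l+2)$-form $\zeta$, let $[\zeta]$ be the coefficient of the top form $\zeta\w U$. The coefficient of $A\w dU$ is
\begin{equation}\label{div}
\sum_a\pa_{y_a}[A\w dy_a]+\sum_i\pa_{q_i}[A\w dq_i]~.
\end{equation}
Since $[\om\w dy_a\w\nu_i]=0$, we have $[dq_i\w dy_a\w\nu]=-[d\theta\w dy_a\w\nu_i]$. By \eqref{fi}, this function is $O(|q|^3)$ on $\{y=0,\,p=0\}$. So it vanishes at the origin, and so does the second sum in \eqref{div}.

As $\pa_qf_i=O(|w|)$, it follows that $[df_i\w\theta_i\w\nu]$ vanishes to third order at the origin. Hence $[\om\w\nu]=0$ shows that $\sum_if_i\,[d\theta_i\w\nu]$ vanishes to third order. Its linear terms give $[d\theta_i\w\nu]=0$ at the origin. Then the coefficient of $p_iy_a$ gives $\pa_{y_a}[d\theta_i\w\nu]=0$ there. Taking $\theta_i=y_1dy_a$, we see that the first sum in \eqref{div} vanishes as well.

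Next we construct a cycle $T$ with $A\w T\ne0$ at the origin. Let
$$T_0=d\big(\phi(y_1)\,\chi(y_2,\dots,y_c)\,dy_3\w\dots\w dy_c\big)\w T_\psi~.$$
Here $\phi\chi$ has compact support in $(-2,2)^c$, with $\phi=1$ on $[-1,1]$ and $\pa_{y_2}\chi(0)\ne0$. The function $\psi$ has small support, and $\sum\psi_{p_iq_i}(0)\ne0$. By \eqref{Tpsi}, $\om\w T_0=d(\theta\w T_0)$. Since $\theta$ has no $dy_1$ term, $\theta\w T_0$ is supported in $Y\times Z$. By Lemma \ref{alg}(ii) and the Hodge star, $\theta\w T_0=\om\w U_0$ for a smooth $U_0$ with the same support. Then $T=T_0-dU_0$ is a cycle, and it equals $T_0$ near the origin.

Each point in Proposition \ref{normal}(ii) thus gives a linear functional on $PH^k_-$, and a cycle on which this functional is non-zero. For any finite set of such points, the cycles can be given disjoint supports. Hence $\dim PH^k_-=\infty$.
\end{proof}

\subsection{$L^2$ forms in degree $n-1$}

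Evaluation at a point is of no use in $L^2$. We use instead the form $d|x|^2\w dt$ on $\R^3\times\R$, whose kernel is tangent to small two-spheres.

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
Apply Proposition \ref{normal} with $c=4$, $y=(x_1,x_2,x_3,t)$ and $\theta_0=|x|^2dt$. Then $k=n-1$. Number the monomials so that $\theta_1,\theta_2,\theta_3$ are $x_1dx_2$, $x_1dx_3$, $x_2dx_3$. Write $\theta=H\,dt+\vartheta$, where $\vartheta$ has no $dt$ term, so that
$$\om=\sigma+dH\w dt+d\vartheta~.$$

\emph{Step 1: scales.} For small $\rho>0$, define $\hat w=(\hat p,\hat q)$ by
$$p_j=\rho^2\hat p_j\ \ (j\le l)~,\qquad q_j=\rho^{3/4}\hat q_j\ \ (j<l)~,\qquad q_l=\rho^2\hat q_l~.$$
All our test forms will be supported in the box $\{|y|<2\rho,\ |\hat w|<2\}$, whose volume we call $J$. On this box, \eqref{fi} gives $f_i=p_i+O(\rho^{9/4})$ and $df_i=\sum_{j<l}O(1)\,dp_j+O(\rho^{3/2})$. Hence
\begin{gather}
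\theta-\theta_0=O(\rho^3)~,\qquad\nabla_y(\theta-\theta_0)=O(\rho^2)~,\qquad\nabla\theta=O(\rho)~,\label{sizes}\\
d\vartheta=\sum_{i\le3}p_i\,d\theta_i+\sum_{j<l}dp_j\w O(\rho)+O(\rho^{9/4})~.\label{dvt}
\end{gather}

Write $\hat\bp=(\hat p_1,\hat p_2,\hat p_3)$ and $d\bp=dp_1\w dp_2\w dp_3$, and let $\hat w'$ denote the remaining coordinates of $\hat w$. Fix a function $\Psi(\hat w')$, supported in the unit ball, such that $F=\pa_{\hat p_l}\pa_{\hat q_l}\Psi$ is not identically zero. Fix a non-zero $\chi_0\in C_c^\infty((1,2)\times(-1,1))$, and let $\chi=\pa_1\chi_0$. These two functions and their derivatives will be evaluated at $(H/\rho^2,t/\rho)$. By \eqref{sizes}, they are then supported where $\rho/2<|x|<3\rho/2$ and $|t|<\rho$.

Finally, fix a smooth radial function $\zeta$ of integral one, supported in the unit ball of $\R^3$. For $0<\ep<1$, put $\zeta_\ep=\ep^{-3}\zeta(\hat\bp/\ep)$. We will let $\rho\to0$ with $\ep$ fixed. The constants in $O(\cdot)$ are independent of $\ep$, while those in $O_\ep(\cdot)$ need not be.

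\emph{Step 2: an approximate cocycle.} Put
$$a=\zeta_\ep F\,\nu~,\qquad a'=-\zeta_\ep\sum_j\pa_{q_j}F\,\nu_j~,\qquad\alpha=\chi\,dt~,\qquad u=\rho^{-2}\pa_1\chi~.$$
Then $da=\sigma\w a'$ and $d\alpha=u\,dH\w dt$, while $\sigma\w a=0$ and $dt\w\alpha=0$. So $A_0=\alpha\w a$ and $\beta=ua-\alpha\w a'$ satisfy
$$dA_0=(\sigma+dH\w dt)\w\beta=\om\w\beta-d\vartheta\w\beta~.$$
Derivatives in $q_j$ with $j<l$ cost only $\rho^{-3/4}$. Thus $\beta=\beta_0+O_\ep(\rho^{-3/4})$, where
$$\beta_0=\zeta_\ep\big(uF\,\nu+\pa_{q_l}F\;\alpha\w\nu_l\big)=\zeta_\ep\,d\bp\w\beta'~,\qquad\beta'=O(\rho^{-2})~,\quad d\beta'=O(\rho^{-4})~.$$
Since $dp_j\w\beta_0=0$ for $j<l$, equation \eqref{dvt} gives
\begin{equation}\label{error}
d\vartheta\w\beta=\sum_{i\le3}p_i\,\zeta_\ep\,d\bp\w d\theta_i\w\beta'+O_\ep(\rho^{1/4})~.
\end{equation}

The sum in \eqref{error} is nearly exact. As $\zeta$ is radial, there is a function $g\in C_c^\infty(\R^3)$, supported in the unit ball, with $\pa_ig(z)=z_i\zeta(z)$. The two-forms
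$$\gamma_i=\rho^4\ep^{-1}g(\hat\bp/\ep)\,\iota_{\pa_{p_i}}d\bp$$
satisfy $d\gamma_i=p_i\zeta_\ep\,d\bp$. Put $A=A_0+\sum_{i\le3}\gamma_i\w d\theta_i\w\beta'$. Then $A=A_0+O_\ep(\rho^2)$, and
$$dA-\om\w\beta=\sum_{i\le3}\gamma_i\w d\theta_i\w d\beta'+O_\ep(\rho^{1/4})~.$$
The last sum is $O(\ep^{-1})$, and it is supported in a set of volume $O(\ep^3J)$. Therefore
\begin{equation}\label{cocycle}
\|dA-\om\w\beta\|\le\big(C\ep^{1/2}+O_\ep(\rho^{1/4})\big)J^{1/2}~,\qquad\|A\|=O_\ep(J^{1/2})~.
\end{equation}

\emph{Step 3: a cycle.} Let $\varpi$ be the pullback of the area form of $S^2$ by $x\mapsto x/|x|$. Let $\psi=\rho^4\Psi_0(\hat\bp)\Psi(\hat w')$, where $\Psi_0$ equals $1$ on the unit ball and is supported in the ball of radius $3/2$. Put
$$T_0=\rho^3\,d\chi_0\w\varpi\w T_\psi~.$$
This form is closed, with $T_0=O(1)$ and $\nabla T_0=O(\rho^{-2})$. It is killed by $\sigma$ and by $dH\w dt$, so $\om\w T_0=d(\vartheta\w T_0)$.

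On the support of $T_0$, \eqref{sizes} gives
$$\om^{l+1}=(l+1)\,\sigma^l\w d|x|^2\w dt+O(\rho^2)~,$$
so $|\om^{l+1}|\gtrsim\rho$ there. Also $\vartheta\w T_0=O(\rho^3)$, and its gradient is $O(\rho)$. By Lemma \ref{alg}(ii), $\vartheta\w T_0=\om\w U_0$, where $U_0=O(\rho^2)$ and $dU_0=O(1)$. Hence $T=T_0-dU_0$ is a cycle, and $\|T\|\le CJ^{1/2}$.

We now compute its pairing with $A$. By Stokes' theorem and Step 2,
$$\pm\int A\w dU_0=\int\beta\w\vartheta\w T_0+\int(dA-\om\w\beta)\w U_0=O_\ep(\rho J)~.$$
By \eqref{Tpsi} and \eqref{sizes}, the coefficient of the top form $A_0\w T_0$ is
$$\pm\,\frac{2\rho}{|x|}\;\chi\Big(\frac{|x|^2}{\rho^2},\frac t\rho\Big)^2\,\zeta_\ep\,F^2+O_\ep(\rho)~,$$
with a fixed sign. Since $\zeta$ has integral one, we obtain
\begin{equation}\label{pairing}
\Big|\int A\w T\Big|=\big(c_0+O_\ep(\rho)\big)J~,
\end{equation}
where $c_0>0$ does not depend on $\ep$ or $\rho$.

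\emph{Step 4: conclusion.} Suppose that $PH^{n-1}_{(2)}$ is spanned by finitely many $L^2$ cycles $E_i$. By the open mapping theorem, every cycle can be written as
$$T=dU+\sum c_iE_i~,\qquad\om\w U=0~,\qquad\|U\|+\sum|c_i|\le C\|T\|~.$$
Since $\int A\w dU=\pm\int(dA-\om\w\beta)\w U$, it follows that
$$\Big|\int A\w T\Big|\le C\|T\|\Big(\|dA-\om\w\beta\|+\|A\|\sum_i\|E_i\|_{L^2(\operatorname{supp}A)}\Big)~.$$
The last sum tends to zero with $\rho$. Divide by $J$, and let $\rho\to0$. Then \eqref{cocycle} and \eqref{pairing} give $c_0\le C\ep^{1/2}$, with $C$ independent of $\ep$. This is false for small $\ep$.
\end{proof}

\end{document}
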